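\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\arabic*)}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sumi}{\sum_{\iota\geq1}}
\newcommand{\wn}[1]{[\![#1]\!]}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
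\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{Global non-local to local limit for stochastic conservation laws,\\ with optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that viscous nonlocal stochastic conservation laws converge to their local counterpart on every finite time interval, in every dimension and for every positive viscosity. The convergence is uniform in space and time, and holds for H\"older continuous data and all even integrable kernels of mass one. For regular data and kernels with a second moment, the error is of the optimal order $\eps^2$ in the interaction range $\eps$. Convergence was previously known without a rate, and only up to a possible blow-up time of the limit. We exclude blow-up by proving a De Giorgi--Nash--Moser estimate for SPDEs with bounded measurable transport noise.
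\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:1}

The density of particles that share a common noise and interact at distance $\eps$ is modelled, cf.\ \cite{KX,CG}, by the nonlocal SPDE
\begin{equation}\label{NL}\tag{$NL_\eps$}
\dd u^\eps=\nu\Delta u^\eps\,\dd t-\sumi\Div\big(u^\eps g_\iota(u^\eps*\eta_\eps,x)\big)\circ\dd W^\iota,\qquad u^\eps(0)=u_0,
\end{equation}
which we consider on the torus $\T^d$. Formally, as $\eps\to0$, it turns into the stochastic conservation law
\begin{equation}\label{L}\tag{$L_0$}
\dd u=\nu\Delta u\,\dd t-\sumi\Div\big(u g_\iota(u,x)\big)\circ\dd W^\iota,\qquad u(0)=u_0 .
\end{equation}
Geiss and Gess \cite{GG} gave the first proof of this limit. They assume a smooth kernel, divergence-free coefficients and $0\le u_0\in H^{k+1}$, where $k=\lceil d/2+3/2\rceil$, and obtain convergence in $H^k$ until the $H^k$-norm of $u$ blows up. Their proof is by compactness and gives no rate. They leave open whether blow-up occurs, even for coefficients independent of $x$. We show that it does not, and we determine the rate.

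\begin{theorem*}[Theorem \ref{thm:main} and Corollary \ref{cor:main} below]
Let $\nu>0$, let $\eta\in L^1(\R^d)$ be even with mass one, let the coefficients be divergence-free and of class $C^3$, and let $u_0\in C^\alpha(\T^d)$ for some $\alpha>0$. Then \eqref{L} has a global H\"older continuous solution, and $u^\eps\to u$ in $C([0,T]\times\T^d)$ in probability for every $T>0$. If $|\eta|$ has a second moment, then, in probability,
\[
\|u^\eps-u\|_{C([0,T]\times\T^d)}=O(\eps^\gamma)\qquad\text{whenever }0<\gamma\le2\text{ and }\gamma<\alpha .
\]
Under the hypotheses of \cite{GG}, $u$ stays in $H^k$ for all time, the convergence holds in $C([0,T];H^k)$, and the above estimate holds with $\gamma=2$.
\end{theorem*}

No exponent above $\min(\alpha,2)$ is possible. We do not treat the endpoint $\gamma=\alpha\le2$, data that are merely bounded or continuous, or kernels that are not even.

The main obstacle is the regularity of $u$. By the blow-up criterion of \cite{GG}, a H\"older bound suffices. Since $u$ is a priori only bounded, we view \eqref{L} as a linear equation with bounded measurable coefficients. H\"older continuity for such equations is posed as an open problem in \cite[Section 1.2]{ASV}, together with the existence of a deterministic exponent and of moment bounds. We answer these three questions.

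\begin{theorem*}[Theorem \ref{thm:DGNM} below]
Let $a,b$ be bounded, progressively measurable and uniformly stochastically parabolic, and let $u$ solve $\dd u=\Div(a\nabla u)\,\dd t-\sum_\iota b_\iota\cdot\nabla u\,\dd W^\iota$ with a H\"older continuous initial datum. For every $q<\infty$ there is a deterministic $\theta>0$ such that $\E\|u\|^q_{C^\theta([0,T]\times\T^d)}<\infty$.
\end{theorem*}

The weak Harnack inequality of \cite{DG17} reduces the oscillation at a given scale only with high probability, and the exceptional events obstruct the usual iteration. We iterate the $p$-th moment of the oscillation instead. On the good event, a fixed reduction becomes an arbitrarily small factor as $p\to\infty$. On the bad event we use that $|u-c|^{2p}$ is a subsolution, so that its supremum obeys a bound with a constant \emph{independent of $p$}. The total gain beats the union bound over space and time.

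The second obstacle is that \eqref{NL} has no maximum principle, and that its nonlocal terms are of top order as $\eps\to0$. We prove a maximal $L^p$-regularity estimate for its linearization that is uniform in $\eps$, and construct $u^\eps$ as a small correction of $u$.

\textbf{Overview of the paper:} Section \ref{sec:2} contains the assumptions and the main results. Section \ref{sec:3} proves the H\"older estimate, and Section \ref{sec:4} the linear estimates uniform in $\eps$. Section \ref{sec:5} shows how to correct approximate solutions and deduces global existence for \eqref{L}. Section \ref{sec:6} proves the convergence, and Section \ref{sec:7} the optimality of the exponents.

\subsection{Literature}

\textbf{Local limits:} For deterministic equations, Zumbrun \cite{Z} treated even kernels and smooth limits. Colombo, Crippa and Spinolo \cite{CCS} proved convergence with viscosity and gave counterexamples without it. The work closest to ours is \cite{GG}. It also contains an inviscid stochastic counterexample, and its Remark 4.6 indicates global regularity for sufficiently large $\nu$.

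\textbf{Stochastic conservation laws:} The inviscid theory goes back to Lions, Perthame and Souganidis \cite{LPS}. Global solutions of low regularity for equations such as \eqref{L} are constructed in \cite{FG,DaGe}, and for nonlocal equations in \cite{KX,CG}.

\textbf{Regularity of parabolic SPDEs:} For noise of order zero, H\"older estimates are due to \cite{DMH,HWW}. For measurable transport noise, Dareiotis and Gerencs\'er proved boundedness \cite{DG15}, a weak Harnack inequality, and almost sure continuity at each fixed point \cite{DG17}. Agresti, Sauerbrey and Veraar \cite{ASV} obtained H\"older continuity with a random exponent for $b\in C^{3+\delta}$, which does not cover noise that is nonlinear in $u$. Lemma \ref{lem:sup} and the logarithmic step of Lemma \ref{lem:osc} are versions of arguments in \cite{DG15,DG17}, which build on the classical ones \cite{Moser}. Allowing slow growth at infinity in an oscillation lemma is a device from nonlocal equations \cite{Sil}. The random shift and the freezing of coefficients in Section \ref{sec:4} follow Krylov \cite{Kry}; see \cite{AV24} for time weights and \cite{TY} for a frequency-by-frequency analysis of local equations. The truncation in Lemma \ref{lem:correct} is of the kind used in \cite{Hor,AV22}.

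\section{Setting: Main results on global convergence}\label{sec:2}

Fix a filtered probability space $(\Omega,\F,\PP,(\F_t)_{t\ge0})$ with the usual conditions, and let $\T^d=(\R/2\pi\mathbb Z)^d$. We write $\|\cdot\|_p$ for the spatial $L^p$-norm, also for vector- and $\ell^2$-valued functions. All processes are progressively measurable.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item (Dimension and viscosity) $d\ge1$ and $\nu>0$.
\item (Kernel) $\eta\in L^1(\R^d)$ is even and $\int\eta=1$. For $\eps\in[0,1]$ we set
\[
Kv=K_\eps v=v*\eta_\eps:=\int_{\R^d}\eta(y)\,v(\cdot-\eps y)\,\dd y .
\]
\item (Noise) The $W^\iota$, $\iota\ge1$, are independent $(\F_t)$-Brownian motions.
\item (Coefficients) $g_\iota\in C^3(\R\times\T^d,\R^d)$ and $\sum_\iota\|g_\iota\|^2_{C^3([-R,R]\times\T^d)}<\infty$ for all $R$. We write $g'_\iota(r,x)=\partial_rg_\iota(r,x)$.
\item (Initial datum) $u_0$ is $\F_0$-measurable, and there are constants $\alpha>0$, $R_0$, $r_-$, $r_+$ such that
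\[
\|u_0\|_{C^\alpha}\le R_0,\qquad r_-\le u_0\le r_+,\qquad r_\pm\Div_xg_\iota(r_\pm,\cdot)=0\quad\text{for all }\iota .
\]
\end{enumerate}
\end{assumption}

The last condition says that the constants $r_\pm$ solve \eqref{L}. It is automatic for divergence-free coefficients. It also holds if $0\le u_0\le1$ and $g_\iota(1,\cdot)=0$, as in models with a maximal density. \emph{All constants below depend on $u_0$ only through $\alpha,R_0,r_\pm$, and none depends on $\eps$.}

Let $\tau$ be a bounded stopping time, and let $\Phi=(f,h)$ have paths in $L^2((0,\tau)\times\T^d;\R^d\times\ell^2)$. We say that $z$ is \emph{driven by $\Phi$} on $[0,\tau]$ if it has paths in $C([0,\tau];L^2)\cap L^2(0,\tau;H^1)$ and, in the sense of distributions,
\[
\dd z=\Div f\,\dd t-\sumi h_\iota\,\dd W^\iota .
\]
As in \cite{GG}, both equations are understood in It\^o form. Suppressing the argument $x$, set $\cN_\eps=(P_\eps,D_\eps)$, where
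\[
D_\eps(v)_\iota=\Div\big(vg_\iota(Kv)\big),\qquad
P_\eps(v)=\nu\nabla v+\frac12\sumi\Big(g_\iota(Kv)D_\eps(v)_\iota+vg'_\iota(Kv)\,KD_\eps(v)_\iota\Big).
\]
Since $K_0$ is the identity, \eqref{L} is the case $\eps=0$ of \eqref{NL}.

\begin{defi}\label{def:sol}
A pair $(v,\tau)$ is a solution of \eqref{NL} if $v(0)=u_0$, $v$ is driven by $\cN_\eps(v)$ on $[0,\tau]$, and $v$ has paths in $C([0,\tau];C^\theta(\T^d))$ for some $\theta>0$.
\end{defi}

Any two solutions agree while both are defined (Lemma \ref{lem:unique}). They therefore combine into a maximal solution $(u^\eps,\sigma_\eps)$, where $\sigma_\eps$ is the essential supremum of all such $\tau$. We write $u=u^0$.

\begin{theorem}[Main theorem]\label{thm:main}
Let Assumption \ref{ass} hold and let $T>0$.
\begin{enumerate}
\item Almost surely, $\sigma_0=\infty$ and $r_-\le u\le r_+$. For every $q<\infty$ there are $\theta,C>0$ with $\E\|u\|^q_{C^\theta([0,T]\times\T^d)}\le C$.
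\item Let $0<\gamma\le2$, $\gamma<\alpha$, and set $\rho_\gamma(\eps)=\int|\eta(y)|\min(1,|\eps y|)^\gamma\,\dd y$. For every $\delta>0$ there are $C,\eps_0>0$ such that, for $\eps\le\eps_0$,
\[
\PP\Big[\sigma_\eps>T\ \text{ and }\ \|u^\eps-u\|_{C([0,T]\times\T^d)}+\|u^\eps-u\|_{L^2(0,T;H^1)}\le C\rho_\gamma(\eps)\Big]\ge1-\delta .
\]
\end{enumerate}
\end{theorem}

For every kernel, $\rho_\gamma(\eps)\to0$ by dominated convergence. If $\int|\eta(y)||y|^\gamma\,\dd y<\infty$, then $\rho_\gamma(\eps)\le C\eps^\gamma$.

The hypotheses of the next statement are those of \cite[Theorem 2.3]{GG}.

\begin{corollary}\label{cor:main}
Let $\nu>0$ and $k=\lceil d/2+3/2\rceil$. Let $0\le\eta\in C_c^\infty(\R^d)$ be even with mass one, let $\Div_xg_\iota=0$ and $\sum_\iota\|g_\iota\|^2_{C^{k+3}([-R,R]\times\T^d)}<\infty$ for all $R$, and let $0\le u_0\in L^2(\Omega,\F_0;H^{k+1})$. Then the maximal $H^k$-solution $u$ of \eqref{L} is global. For every $T>0$,
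\[
\lim_{\eps\to0}\sup_{t\le T}\|u^\eps(t)-u(t)\|_{H^k}=0\ \text{ in probability},\qquad
\lim_{C\to\infty}\limsup_{\eps\to0}\PP\big[\|u^\eps-u\|_{C([0,T]\times\T^d)}>C\eps^2\big]=0 .
\]
\end{corollary}

\section{H\"older estimates for SPDEs with measurable transport noise}\label{sec:3}

In this section $a$ and $b$ are random fields with values in the square matrices and in $\ell^2$-sequences of vectors. For constants $\lambda,\Lambda>0$ and all vectors $\xi$, they satisfy
\begin{equation}\label{eq:parab}
|a|\le\Lambda,\qquad|b|\le\Lambda,\qquad a\xi\cdot\xi-\frac12\sumi|b_\iota\cdot\xi|^2\ge\lambda|\xi|^2 .
\end{equation}

\begin{theorem}\label{thm:DGNM}
Let $\alpha\in(0,1)$ and $q\in[1,\infty)$. Let $u$ be driven by $(a\nabla u+f,\ b\cdot\nabla u+h)$ on every bounded time interval, where \eqref{eq:parab} holds and $|f|$, $|h|$, $\|u(0)\|_{C^\alpha}$ are at most $\Lambda$. Then there is $\theta=\theta(d,\lambda,\Lambda,\alpha,q)>0$ such that, for all $T>0$,
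\[
\E\|u\|^q_{C^\theta([0,T]\times\T^d)}\le C(d,\lambda,\Lambda,\alpha,q,T).
\]
\end{theorem}

We first bound convex functions of solutions (Lemma \ref{lem:sup}), then show that high moments of the oscillation contract (Lemma \ref{lem:osc}), and finally iterate. In both lemmas $U$ has paths in $C([0,1];L^2_{\rm loc}(\R^n))\cap L^2(0,1;H^1_{\rm loc}(\R^n))$ and solves
\begin{equation}\label{eq:hom}
\dd U=\Div(a\nabla U)\,\dd t-\sumi b_\iota\cdot\nabla U\,\dd W^\iota .
\end{equation}
Constants depend on $n,\lambda,\Lambda$ and on the indicated parameters. Suprema and oscillations are essential ones, $B_R$ is the ball of radius $R$, and $\langle x\rangle=\max(1,|x|)$.

\subsection{Supremum estimates}

Let $G\in C^2(\R)$ be convex with $G''$ bounded, and let $\varphi(t,x)$ be Lipschitz with compact support. It\^o's formula (see \cite[Section 3]{DG17}) and \eqref{eq:parab} give
\begin{multline}\label{eq:ito}
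\int G(U_t)\varphi_t^2+\lambda\int_0^t\!\!\int G''(U)|\nabla U|^2\varphi^2\\
\le\int G(U_0)\varphi_0^2+\int_0^t\!\!\int\Big(G(U)\partial_t\varphi^2+2\Lambda|\varphi||\nabla\varphi||\nabla G(U)|\Big)+M_t,
\end{multline}
where $M_t=-\sum_\iota\int_0^t\int\varphi^2\,b_\iota\cdot\nabla G(U)\,\dd x\,\dd W^\iota$.

We also use Lenglart's inequality \cite{Len}. Let $0\le X\le A+M$, where all processes are continuous, $A\ge0$ is non-decreasing, and $M$ is a local martingale with $M_0=0$. Then $\PP[\sup_{t\le\tau}X_t>x]\le x^{-1}\E[A_\tau\wedge y]+\PP[A_\tau\ge y]$ for all $x,y>0$ and bounded stopping times $\tau$. Taking $y=\kappa x$ and integrating in $x$ yields
\begin{equation}\label{eq:len}
\E\sup_{t\le\tau}X_t^\kappa\le c_\kappa\,\E A_\tau^\kappa,\qquad c_\kappa=\frac{\kappa^{-\kappa}}{1-\kappa},\qquad0<\kappa<1 .
\end{equation}

\begin{lemma}\label{lem:sup}
Let $\Psi\colon\R\to[0,\infty)$ be convex and $w=\Psi(U)$. The following hold with constants independent of $\Psi$.
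\begin{enumerate}
\item For every stopping time $\tau\le1$, we have $\E\|w\|_{L^\infty((1/2,\tau)\times B_1)}\le C\,\E\|w\|_{L^2((0,\tau)\times B_2)}$.
\item If $m\ge0$, $L\ge5$ and $w(0,x)\le\langle x\rangle^m$ on $B_L$, then
\[
\E\|w\|_{L^\infty((0,1)\times B_3)}\le C_m+Ce^{-L}\big(\E\|w\|^2_{L^2((0,1)\times B_L)}\big)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\Psi$ is smooth and that $\Psi''$ has compact support. Then \eqref{eq:ito} with $G=\Psi^2$, the bound $G''\ge2(\Psi')^2$ and Young's inequality give
\begin{equation}\label{eq:energy}
\|w_t\varphi_t\|_2^2+\frac\lambda2\int_0^t\|\nabla(w\varphi)\|_2^2\le A_t+M_t,\quad
A_t:=\|w_0\varphi_0\|_2^2+C\int_0^t\!\!\int w^2\big(|\nabla\varphi|^2+|\varphi\partial_t\varphi|\big).
\end{equation}
Let $\chi=1+2/n$. By \eqref{eq:len} and the parabolic Sobolev inequality, for every constant $I\ge0$,
\begin{equation}\label{eq:RH}
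\E\big(I+\|w\varphi\|^2_{L^{2\chi}((0,\tau)\times\R^n)}\big)^\kappa\le c_\kappa C^\kappa\,\E(I+A_\tau)^\kappa .
\end{equation}
Next take $\varphi=(e^{-|x|}-e^{-L})_+$, for which $|\nabla\varphi|\le(\varphi+e^{-L})1_{B_L}$. Under the hypothesis of 2), localization, expectation and Gronwall's lemma turn \eqref{eq:energy} into
\begin{equation}\label{eq:L2}
\E\|w\|^2_{L^2((0,1)\times B_4)}\le C_m+Ce^{-2L}\,\E\|w\|^2_{L^2((0,1)\times B_L)} .
\end{equation}
Every convex $\Psi\ge0$ is a pointwise limit of functions of the above kind lying below $\Psi$. By Fatou's lemma, \eqref{eq:RH} and \eqref{eq:L2} hold for all such $\Psi$.

Let $q_j=2\chi^j$ for $j\ge0$. For 1), set $J=0$ and $Q_j=(\frac12-2^{-j-1},\tau)\times B_{1+2^{-j}}$, and use cut-off functions that vanish at $t=0$. For 2), set $J=4^m$, $\tau=1$ and $Q_j=(0,1)\times B_{3+2^{-j}}$, and use cut-off functions independent of time. Apply \eqref{eq:RH} to the convex function $\Psi^{q_j/2}$, with $\kappa=1/q_j$, $I=J^{q_j}$ and a cut-off between $Q_{j+1}$ and $Q_j$. For $Y_j=\max(J,\|w\|_{L^{q_j}(Q_j)})$ we get
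\[
\E Y_{j+1}\le c_{1/q_j}(C4^j)^{1/q_j}\,\E Y_j .
\]
The product of these factors converges, because $\log c_{1/q_j}\le(2+\log q_j)/q_j$. Hence $\E\liminf_jY_j\le C\,\E Y_0$. This proves 1), and together with \eqref{eq:L2} it proves 2).
\end{proof}

\subsection{Decay of oscillation in high moments}

\begin{lemma}\label{lem:osc}
Let $Q=(\frac12,1)\times B_1$, $m\ge1$ and $\delta\in(0,1)$. There is $p_0=p_0(n,\lambda,\Lambda,m,\delta)$ such that, for all $p\ge p_0$ and $L\ge5$,
\[
\E(\osc_QU)^p\le\delta\,\E\sup_{1\le R\le L}R^{-m}(\osc_{B_R}U_0)^p+4^pL^{-m}\big(\E\|U\|^{4p}_{L^\infty((0,1)\times B_L)}\big)^{1/4}.
\]
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. Set $\beta=m/p$ and define the $\F_0$-measurable variable
\[
N=\max\Big\{\sup_{1\le R\le L}R^{-\beta}\osc_{B_R}U_0,\ \ 4L^{-\beta}\,\E\big[\|U\|^{4p}_{L^\infty((0,1)\times B_L)}\,\big|\,\F_0\big]^{1/(4p)}\Big\}.
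\]
It suffices to prove $\E[(\osc_QU)^p\mid\F_0]\le\delta N^p$. This is trivial on $\{N=0\}$, so we assume $N>0$.

\emph{Normalization.} For $R,R'\in[1,L]$,
\[
\sup_{B_R}U_0-\inf_{B_{R'}}U_0\le N\max(R,R')^\beta\le N(R^\beta+R'^\beta-1).
\]
Hence $c=\frac N2+\sup_{1\le R\le L}(\sup_{B_R}U_0-NR^\beta)$ satisfies
\[
|U_0-c|\le\tfrac N2\big(2\langle x\rangle^\beta-1\big)\le\tfrac N2\langle x\rangle^{2\beta}\qquad\text{on }B_L .
\]
We project $c$ onto $[\inf_{B_L}U_0,\sup_{B_L}U_0]$, which preserves this bound. With a suitable $\F_0$-measurable sign, $V=\pm2(U-c)/N$ is a solution of \eqref{eq:hom} such that
\[
|V_0|^{2p}\le\langle x\rangle^{4m}\text{ on }B_L,\qquad
|\{V_0\le0\}\cap B_1|\ge\tfrac12|B_1|,\qquad
\E\big[\|V\|^{4p}_{L^\infty((0,1)\times B_L)}\,\big|\,\F_0\big]\le L^{4m}.
\]
These properties persist when $\PP$ is conditioned on an event in $\F_0$. It is therefore enough to deduce from them that $\E(\frac12\osc_QV)^p\le\delta$.

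\emph{A bound independent of $p$.} Let $S=\|V\|_{L^\infty((0,1)\times B_3)}$. Lemma \ref{lem:sup} 2) with $\Psi=|\cdot|^{2p}$ gives
\begin{equation}\label{eq:S}
\E S^{2p}\le C_{4m}+Ce^{-L}L^{2m+n/2}\le C_*,
\end{equation}
where $C_*$ depends neither on $p$ nor on $L$.

\emph{The logarithmic estimate.} Let $H$ be large and $\kappa=e^{-H}$. Choose a convex $G\in C^2$ with $G''$ bounded and $G(r)=-\log(1+2\kappa-r)$ for $r\le1+\kappa$. Let $\varphi$ be the positive multiple of $(3-|x|)_+$ with $\int\varphi^2=1$, and put
\[
v=G(V),\qquad\bar v_t=\int v_t\varphi^2,\qquad E_t=\int_0^t\!\!\int|\nabla v|^2\varphi^2 .
\]
The martingale in \eqref{eq:ito}, written for $V$, satisfies $[M]_t\le\Lambda^2E_t$. By \eqref{eq:S} and the exponential martingale inequality, the event
\[
\Omega_0=\{S\le1+\kappa\}\cap\big\{M_t\le\tfrac\lambda4E_t+\sqrt H\text{ for all }t\le1\big\}
\]
has probability at least $1-C_*(1+\kappa)^{-2p}-\exp(-\lambda\sqrt H/(2\Lambda^2))$.

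On $\Omega_0$ we have $-\log5\le v\le H$ and $G''(V)|\nabla V|^2=|\nabla v|^2$ in $[0,1]\times B_3$. Since $v_0\le0$ on half of $B_1$, also $\bar v_0\le(1-3c_0)H$ for some $c_0=c_0(n)>0$. For large $H$, \eqref{eq:ito} and Young's inequality thus give, on $\Omega_0$,
\[
\bar v_t+\tfrac\lambda4E_t\le(1-3c_0)H+C+\sqrt H\le(1-2c_0)H\qquad\text{for all }t\le1 .
\]
In particular $E_1\le CH$, and $w:=(v-(1-2c_0)H)_+$ satisfies $w\le|v-\bar v|$. The weighted Poincar\'e inequality $\int|v-\bar v|^2\varphi^2\le C\int|\nabla v|^2\varphi^2$, see \cite{Moser}, now shows that $\|w\|^2_{L^2((0,1)\times B_2)}\le C_1H$ on $\Omega_0$.

Let $\tau$ be the first time at which $\|w\|^2_{L^2((0,t)\times B_2)}$ exceeds $C_1H$, capped at $1$. Then $\tau=1$ on $\Omega_0$. Since $w$ is a convex function of $V$, Lemma \ref{lem:sup} 1) gives
\[
\PP\big[\Omega_0\cap\{\textstyle\sup_Qw>c_0H\}\big]\le CH^{-1/2}.
\]
On the rest of $\Omega_0$ we have $1+2\kappa-V\ge\kappa e^{c_0H}\ge4\kappa$ in $Q$. There $-1-\kappa\le V\le1-2\kappa$, so $\osc_QV\le2-\kappa$.

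\emph{Conclusion.} Always $\frac12\osc_QV\le S$. By the Cauchy--Schwarz inequality and \eqref{eq:S},
\[
\E\big(\tfrac12\osc_QV\big)^p\le(1-\kappa/2)^p+C_*^{1/2}\big(CH^{-1/2}+C_*(1+\kappa)^{-2p}\big)^{1/2}.
\]
Choose first $H$, and then $p_0$, so large that this is at most $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DGNM}]
\emph{Removing $f$ and $h$.} Extend $u$ periodically and set $U(t,X)=u(t,x)+y$ for $X=(x,y)\in\R^{d+1}$. Then $U$ solves \eqref{eq:hom} with $n=d+1$ and the coefficients
\[
\begin{pmatrix}a&f\\0&\Gamma\end{pmatrix}\qquad\text{and}\qquad(b_\iota,h_\iota).
\]
For a large constant $\Gamma=\Gamma(\lambda,\Lambda)$, these satisfy \eqref{eq:parab} with $\lambda/2$ and a larger $\Lambda$. The class of such equations is invariant under $U\mapsto U(t_0+r^2\,\cdot\,,X_0+r\,\cdot\,)$, if the filtration and the Brownian motions are shifted and rescaled accordingly. Below, $X_0=(x_0,0)$.

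\emph{Cylinders at the initial time.} We have $|U(0,X_0+rX)-U(0,X_0)|\le C(r^\alpha+r)\langle X\rangle$. Rescale, subtract $U(0,X_0)$, divide by $C(r^\alpha+r)$, and apply Lemma \ref{lem:sup} 2) with a Lipschitz convex $\Psi\le|\cdot|^p$. The last term there vanishes as $L\to\infty$, because $\E\int_0^{r^2}\|u\|_2^2\,\dd t<\infty$ by the energy estimate. Letting $\Psi\uparrow|\cdot|^p$, we obtain, for all $r>0$ and $p\ge1$,
\begin{equation}\label{eq:init}
\E\|U-U(0,X_0)\|^p_{L^\infty((0,r^2)\times B_r(X_0))}\le C_p(r^\alpha+r)^p .
\end{equation}
In particular, all moments of $\|U\|_{L^\infty((0,T)\times B_1(X_0))}$ are bounded uniformly in $x_0$.

\emph{Iteration.} Let $m=d+4$, $\delta=2^{-m-1}$ and $p=\max(p_0,q,m/\alpha)$. Define
\[
Q_r(t,X_0)=\big((t-r^2/2)_+,t\big)\times B_r(X_0),\qquad
o_j=\sup_{0<t\le T,\ x_0}\E\big(\osc_{Q_{2^{-j}}(t,X_0)}U\big)^p .
\]
By \eqref{eq:init}, $o_j\le C$ for all $j\ge0$. Let $j\ge3$ and $r=2^{-j}$. If $t\le r^2$, then \eqref{eq:init} bounds the expectation by $Cr^m$. If $t>r^2$, apply Lemma \ref{lem:osc} from time $t_0=t-r^2$, at scale $r$, with $L=2^j$. Continuity in $L^2_{\rm loc}$ gives $\osc_{B_R(X_0)}U(t_0)\le\osc_{Q_R(t_0,X_0)}U$. Bounding the supremum over radii by a dyadic sum, we find
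\[
o_j\le\delta\sum_{l=1}^j2^{-(l-1)m}o_{j-l}+C2^{-jm}.
\]
Thus $y_j=2^{j(m-1)}o_j$ satisfies $y_j\le\frac12\max_{i<j}y_i+C$. It follows that $o_j\le C2^{-j(d+3)}$.

For each $j$, choose $C2^{j(d+2)}$ such cylinders so that any two points of $(0,T)\times\T^d$ at parabolic distance at most $2^{-j-2}$ lie in the projection of one of them. Let $O_j$ be the largest oscillation of $u$ over these projections. Then $\E O_j^p\le C2^{-j}$, and hence $\E\sup_j(2^{j/(2p)}O_j)^p\le C$. This bounds the parabolic H\"older seminorm of order $1/(2p)$ and proves the theorem with $\theta=1/(4p)$.
\end{proof}

\section{Linear nonlocal SPDEs: Estimates uniform in \texorpdfstring{$\eps$}{epsilon}}\label{sec:4}

The main result of this section is Lemma \ref{lem:lin}. We derive it from a commutator bound (Lemma \ref{lem:comm}) and the case of coefficients independent of $x$ (Lemma \ref{lem:const}).

Fix $T>0$, $s\in(0,1)$ and $p>(d+2)/s$, and set $\mu=(1-s)/2$. Define
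\[
\wn{v}_t=\Big(\int_0^tr^{\mu p}\|v(r)\|_p^p\,\dd r\Big)^{1/p},\qquad
\tn{z}_t=\sup_{r\le t}\|z(r)\|_\infty+\wn{\nabla z}_t .
\]
We write $\wn{\cdot}_{t,q}$ and $\tn{\cdot}_{t,q}$ if $p$ is replaced by $q$. Since $\mu p<p/2-1$, H\"older's inequality gives
\begin{equation}\label{eq:L2H1}
\|z\|_{L^2(0,t;H^1)}\le C\tn{z}_t\qquad\text{for }t\le T .
\end{equation}
Let $b,c$ be $\ell^2(\R^d)$-valued fields with $\|b(t)\|_{C^\theta}+\|c(t)\|_{C^\theta}\le R$, where $\theta\in(0,1)$ and $R$ are constants. Define $\cL\xi=(\cA\xi,\cB\xi)$ by
\begin{equation}\label{eq:AB}
(\cB\xi)_\iota=b_\iota\cdot\xi+c_\iota\cdot K\xi,\qquad
\cA\xi=\nu\xi+\frac12\sumi\big(b_\iota(\cB\xi)_\iota+c_\iota K(\cB\xi)_\iota\big).
\end{equation}
We consider
\begin{equation}\label{eq:lin}
\dd z=(\Div\cA\nabla z+F)\,\dd t-\sumi\big((\cB\nabla z)_\iota+h_\iota\big)\,\dd W^\iota,\qquad z(0)=0,
\end{equation}
for data such that $\cD_t:=\E\int_0^tr^{\mu p}\big(\|F\|^p_{W^{-1,p}}+\|h\|_p^p\big)\dd r$ is finite for $t=T$.

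We use the following known result on the heat equation; see \cite[Theorems 1.2 and 2.4]{AV24}, with $\sigma=-1$, $q=p$, $\kappa=\mu p$, and the trace theorem \cite[Theorem 1.2]{ALV}. If $b=c=0$, then \eqref{eq:lin} has a unique solution, and
\[
\E\sup_{r\le t}\|z(r)\|^p_{B^{s-2/p}_{p,p}}+\E\wn{\nabla z}^p_t\le C\cD_t\qquad\text{for }t\le T .
\]
Its paths are continuous in $B^{s-2/p}_{p,p}$, which embeds into $C^{\theta'}$ for $0<\theta'<s-(d+2)/p$. For general $b,c$ we can move the terms containing them into the data. Thus every solution with $\E\wn{\nabla z}_T^p<\infty$ has this path regularity and satisfies
\begin{equation}\label{eq:heat}
\E\tn{z}_t^p\le C\big(\E\wn{\nabla z}_t^p+\cD_t\big).
\end{equation}

\begin{lemma}\label{lem:comm}
Let $2\le q<\infty$. Let $\cT$ be a product of a fixed number of factors, each of which is $K$ or multiplication by a possibly vector- or $\ell^2$-valued function of $C^\theta$-norm at most $R'$. Let $\varphi$ be another such function. For every $\delta>0$ there is $C$, uniform in these functions and in $\eps\in[0,1]$, such that
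\[
\|\cT\nabla z\|_{W^{-1,q}}+\|[K,\varphi]\cT\nabla z\|_q\le\delta\|\nabla z\|_q+C\|z\|_q .
\]
\end{lemma}

\begin{proof}
Mollifying the multipliers changes $\cT$ by an operator of arbitrarily small norm on $L^q$. The mollified product is bounded on $W^{-1,q}$. This proves the bound on the first term.

The norm of $[K,\varphi]$ on $L^q$ is at most $CR'\int|\eta(y)|\min(1,|\eps y|)^\theta\,\dd y$, which is as small as we wish for $\eps\le\eps_\delta$. For $\eps\ge\eps_\delta$, approximating $\eta$ in $L^1$ by a test function gives $\|Kw\|_q\le\delta'\|w\|_q+C\|w\|_{W^{-1,q}}$ for any given $\delta'>0$. Apply this to $w=\cT\nabla z$ and $w=\varphi\cT\nabla z$, and use the first part.
\end{proof}

\begin{lemma}\label{lem:const}
Suppose that $b,c$ do not depend on $x$. If $z$ solves \eqref{eq:lin} and $\E\tn{z}^p_T<\infty$, then $\E\wn{\nabla z}_t^p\le C\cD_t$ for $t\le T$.
\end{lemma}

\begin{proof}
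\emph{Local operators.} Let $c=0$ and $X_t=\sum_\iota\int_0^tb_\iota\,\dd W^\iota$. Apply It\^o's formula to each Fourier coefficient of $z(t,\cdot+X_t)$. This process solves the heat equation with the translates of $F-\sum_\iota b_\iota\cdot\nabla h_\iota$ and $h$ as data, and the claim follows. Replacing $b$ by $b+c$ covers $\eps=0$. From now on $\eps>0$.

\emph{Low and high frequencies.} Call $v\mapsto\int k(w)v(\cdot-\eps w)\,\dd w$ an \emph{$\eps$-convolution} if $k\in L^1(\R^d)$ does not depend on $\eps$. Let $\chi\in C_c^\infty(B_2;[0,1])$ be even and equal to $1$ on $B_1$, and set $S_r=\chi(-i\eps\nabla/r)$. These operators commute with the equation, so we may treat the three terms of
\[
z=S_{1/N}z+(1-S_N)z+(S_N-S_{1/N})z
\]
separately. On the first, $K$ acts as $1+(K-1)S_{2/N}$. On the second, it acts as $K(1-S_{N/2})$. Both $(K-1)S_{2/N}$ and $K(1-S_{N/2})$ are $\eps$-convolutions whose kernels tend to $0$ in $L^1$ as $N\to\infty$, because $\eta\in L^1$ and $\int\eta=1$. For a large fixed $N$, the estimate for these two terms follows from the local case by absorption.

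\emph{Frequencies of order $1/\eps$.} Denote the third term and its data again by $z,F,h$. The operator $\Pi=S_{2N}-S_{1/(2N)}$ is the identity on them. In particular, $\|F\|_p\le C\eps^{-1}\|F\|_{W^{-1,p}}$. Put
\[
B_\iota=(b_\iota+c_\iota K)\cdot\nabla\Pi,\qquad
\Delta'=\Delta\Pi-\eps^{-2}(1-\Pi),\qquad
A=\nu\Delta'+\frac12\sumi B_\iota^2 .
\]
Then $\dd z=(Az+F)\,\dd t-\sum_\iota(B_\iota z+h_\iota)\,\dd W^\iota$. On $L^2(\R^d)$ these operators are bounded, with $\Delta'\le-(2N\eps)^{-2}$ and $\sum_\iota\|B_\iota\|^2\le C\eps^{-2}$. Each $B_\iota$ is skew-adjoint, since $\eta$ is even.

To use this in $L^p$ we localize. For $L\ge1$, let $\varphi_y(x)$ be the positive multiple of $e^{-|x-y|/(L\eps)}$ with unit norm in $L^2(\R^d)$. For periodic $v$ define
\[
\|v\|_*^p=\int_{\T^d}\|\varphi_yv\|^p_{L^2(\R^d)}\,\dd y .
\]
Jensen's inequality gives $\|v\|_*\le\|v\|_p$. If $\cT$ is an $\eps$-convolution with kernel $k$, then
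\[
[\varphi_y,\cT]v=\int k(w)\,\big((\varphi_{y-\eps w}-\varphi_y)v\big)(\cdot-\eps w)\,\dd w .
\]
The norm of this expression in $L^p(\T^d,\dd y;L^2(\R^d))$ is at most
\begin{equation}\label{eq:smallcomm}
\|v\|_*\int|k(w)|\min\big(2,e^{|w|/L}-1\big)\,\dd w=o_L(1)\|v\|_*,
\end{equation}
where $o_L(1)\to0$ as $L\to\infty$, uniformly in $\eps$.

The process $Z_y=\varphi_yz$ solves the same equation as $z$, with data $F_y=\varphi_yF+[\varphi_y,A]z$ and $h_y=\varphi_yh+[\varphi_y,B]z$. By skew-adjointness, with norms and scalar products in $L^2(\R^d)$,
\[
\dd\|Z_y\|^2=\Big(2\nu\langle Z_y,\Delta'Z_y\rangle+2\langle Z_y,F_y\rangle+2\langle BZ_y,h_y\rangle+\|h_y\|^2\Big)\dd t-2\sumi\langle Z_y,h_{y,\iota}\rangle\,\dd W^\iota .
\]
Consequently, with $c_0,C>0$ independent of $L$,
\[
\frac{\dd}{\dd t}\E\|Z_y\|^p\le\E\Big[\|Z_y\|^{p-2}\big(-c_0\eps^{-2}\|Z_y\|^2+C\eps^2\|F_y\|^2+C\|h_y\|^2\big)\Big].
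\]
Up to a multiple of the identity, $\eps^2A$ and $\eps B$ are finite combinations of $\eps$-convolutions, with coefficients bounded in $\R$ and $\ell^2$ respectively. Integrate in $y$ and use H\"older's inequality and \eqref{eq:smallcomm}. For $Y=(\E\|z\|_*^p)^{2/p}$ and $\Gamma=(\E\|F\|^p_{W^{-1,p}}+\E\|h\|_p^p)^{2/p}$ we get, after renaming $c_0$,
\[
Y'\le-(2c_0-o_L(1))\eps^{-2}Y+C\Gamma\qquad\text{a.e.\ on }\{Y>0\}.
\]
Fix $L$ large. Then $\eps^{-2}Y(t)\le C\int_0^t\eps^{-2}e^{-c_0(t-r)/\eps^2}\Gamma(r)\,\dd r$, which is bounded by a constant times the Hardy--Littlewood maximal function of $\Gamma1_{(0,t)}$. The maximal operator is bounded on $L^{p/2}(|t|^{\mu p}\dd t)$, because $0\le\mu p<p/2-1$ \cite{Mu}. Hence
\[
\eps^{-p}\,\E\int_0^tr^{\mu p}\|z\|_*^p\,\dd r\le C\cD_t .
\]
Finally, $\eps\nabla\Pi$ has a Schwartz kernel. So $\eps|\nabla z|$ is bounded by an $\eps$-convolution of the function $y\mapsto\eps^{-d}\int_{B_\eps(y)}|z|$, and this function is at most $C\|Z_y\|$. Thus $\|\nabla z\|_p\le C\eps^{-1}\|z\|_*$, which completes the proof.
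\end{proof}

\begin{lemma}\label{lem:lin}
Let $\tau\le T$ be a stopping time, let the bound on $b,c$ hold on $[0,\tau]$, and let $\eps\in[0,1]$.
\begin{enumerate}
\item Let $z_0$ be $\F_0$-measurable and $\E\big(\|z_0\|^p_{C^s}+\wn{\Phi}_\tau^p\big)<\infty$. There is exactly one $z$ with $z(0)=z_0$ that is driven by $\cL\nabla z+\Phi$ on $[0,\tau]$. It has paths in $C([0,\tau];C^{\theta'})$, and
\[
\E\tn{z}_\tau^p\le C\,\E\big(\|z_0\|^p_{C^s}+\wn{\Phi}^p_\tau\big).
\]
\item Let $z$ be bounded and driven by $\cL\nabla z+\Phi$. Suppose that $\|\Phi(t)\|_p\le\beta(t)\|z(t)\|_\infty+e(t)$ for non-negative processes $\beta,e$ with $\int_0^\tau(t^\mu\beta)^{2p}\dd t\le R$. Then
\[
\E\tn{z}_\tau^p\le C\,\E\Big(\|z(0)\|^p_{C^s}+\int_0^\tau(t^\mu e)^p\,\dd t\Big).
\]
\end{enumerate}
The constants depend only on $d,\nu,\eta,s,p,\theta,R,T$.
\end{lemma}

\begin{proof}
\emph{1) Uniqueness.} Since $K$ is self-adjoint,
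\[
2\langle\cA\nabla z,\nabla z\rangle-\|\cB\nabla z\|_2^2=2\nu\|\nabla z\|_2^2+\langle\cB\nabla z,[K,c]\nabla z\rangle\ge-C\|z\|_2^2
\]
by Lemma \ref{lem:comm}. Uniqueness follows from It\^o's formula for $\|z\|_2^2$ and Gronwall's lemma.

\emph{A priori estimate.} Set $b,c,\Phi$ equal to zero after $\tau$. Subtract $e^{\nu t\Delta}z_0$, whose gradient is bounded by $Ct^{-\mu}\|z_0\|_{C^s}$. This reduces the problem to \eqref{eq:lin} on $[0,T]$. Let $z$ be a solution with $\E\tn{z}_T^p<\infty$.

Take a finite smooth partition of unity $(\varphi_j)$ subordinate to balls $B_\varrho(x_j)$. Let $\cL_j=(\cA_j,\cB_j)$ have the coefficients $b(t,x_j)$, $c(t,x_j)$. Then $z_j=\varphi_jz$ solves \eqref{eq:lin} for $\cL_j$ with the data
\[
\varphi_jF-\nabla\varphi_j\cdot\cA\nabla z+\Div(\varphi_j\cA\nabla z-\cA_j\nabla z_j)
\qquad\text{and}\qquad
\varphi_jh+\varphi_j\cB\nabla z-\cB_j\nabla z_j .
\]
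For every $\delta>0$, and with $C$ independent of $\varrho$,
\[
\|\varphi_j\cL\nabla z-\cL_j\nabla z_j\|_p+\|\nabla\varphi_j\cdot\cA\nabla z\|_{W^{-1,p}}\le C\varrho^\theta\|\nabla z_j\|_p+\delta\|\nabla z\|_p+C_{\varrho,\delta}\|z\|_p .
\]
Indeed, Lemma \ref{lem:comm} covers the second term. For the first, move $\varphi_j$ from left to right through each product in \eqref{eq:AB}. Passing $K$ produces a commutator covered by Lemma \ref{lem:comm}. Passing and freezing a coefficient costs $C\varrho^\theta\|\varphi_j\cT\nabla z\|_p$, where $\cT$ is the remaining product, and in this error we keep moving $\varphi_j$ to the right. At the end we use $\varphi_j\nabla z=\nabla z_j-z\nabla\varphi_j$.

Apply Lemma \ref{lem:const} to $z_j$, and fix $\varrho$ so small that the term with $\varrho^\theta$ is absorbed. Sum over $j$ and take $\delta$ small. This gives $\E\wn{\nabla z}_t^p\le C(\E\wn{z}_t^p+\cD_t)$. By \eqref{eq:heat},
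\[
\E\tn{z}_t^p\le C\int_0^t\E\tn{z}_r^p\,\dd r+C\cD_t,
\]
and Gronwall's lemma gives $\E\tn{z}_T^p\le C\cD_T$.

\emph{Existence.} The estimate is uniform over the coefficients $(\kappa b,\kappa c)$, $\kappa\in[0,1]$, and $\kappa=0$ is the heat equation. The method of continuity gives existence.

\emph{2)} For every $N>0$ we have $(t^\mu\beta)^p\le N+N^{-1}(t^\mu\beta)^{2p}$. Hence $\psi(t)=\E\tn{z}^p_{t\wedge\tau}$ satisfies
\begin{equation}\label{eq:split}
\E\int_0^{t\wedge\tau}(r^\mu\beta)^p\|z\|_\infty^p\,\dd r\le\frac RN\psi(t)+N\int_0^t\psi(r)\,\dd r .
\end{equation}
If the asserted upper bound is finite, then $\psi$ is finite by 1), because $z$ is bounded. Apply 1) on $[0,t\wedge\tau]$, take $N$ large, and use Gronwall's lemma.
\end{proof}

\section{Well-posedness of the local and nonlocal SPDEs}\label{sec:5}

We first prove uniqueness and show that an approximate solution lies close to an exact one. Combined with Theorem \ref{thm:DGNM}, this gives global existence for \eqref{L}. From now on Assumption \ref{ass} holds, $0<s<\min(\alpha,1)$, and $p,\mu$ are as in Section \ref{sec:4}.

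\subsection{Uniqueness and correction of approximate solutions}

By the chain rule,
\begin{equation}\label{eq:struct}
\cN_\eps(v)=\cL_\eps(v)\nabla v+\cR_\eps(v).
\end{equation}
Here $\cL_\eps(v)$ is the operator \eqref{eq:AB} with $b=g(Kv)$ and $c=vg'(Kv)$, and $\cR_\eps(v)$ collects the terms containing $v(\Div_xg_\iota)(Kv)$. On bounded subsets of $C(\T^d)$, the maps $\cL_\eps$, with values in the bounded operators on $L^p$, and $\cR_\eps$, with values in $L^\infty$, are bounded and Lipschitz, uniformly in $\eps$. A bound on $\|v\|_{C^\theta}$ gives one on $\|b\|_{C^\theta}+\|c\|_{C^\theta}$. Thus Lemma \ref{lem:lin} 1) shows, for every solution $(v,\tau)$ with $\tau\le T$ and every $q\ge p$, that
\begin{equation}\label{eq:grad}
\sup_{t\le\tau}\|v(t)\|_{C^\theta}\le R\quad\Longrightarrow\quad\E\wn{\nabla v}^q_{\tau,q}\le C_{R,q}.
\end{equation}
Moreover, for $v,v'$ in a bounded subset of $C(\T^d)$,
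\begin{equation}\label{eq:diff}
\|\cN_\eps(v')-\cN_\eps(v)-\cL_\eps(v')\nabla(v'-v)\|_p\le C(1+\|\nabla v\|_p)\|v'-v\|_\infty .
\end{equation}

\begin{lemma}\label{lem:unique}
Let $\eps\in[0,1]$. Two solutions $(v,\tau)$ and $(v',\tau')$ of \eqref{NL} agree on $[0,\tau\wedge\tau']$.
\end{lemma}

\begin{proof}
By stopping, we may assume that both are bounded in some $C^\theta$. By \eqref{eq:grad} and further stopping, we may assume that $\wn{\nabla v}_{\tau,2p}$ is bounded. In view of \eqref{eq:diff}, Lemma \ref{lem:lin} 2) applies to $v'-v$ with $e=0$.
\end{proof}

\begin{lemma}\label{lem:correct}
Let $\eps\in[0,1]$ and $\tau\le T$. Let $\bar u$ have paths in $C([0,\tau];C^\theta)$, start from $u_0$, and be driven by $\cN_\eps(\bar u)-\Phi$. Suppose that
\[
\sup_{t\le\tau}\|\bar u(t)\|_{C^\theta}+\wn{\nabla\bar u}_{\tau,2p}\le R,\qquad\E\wn{\Phi}^p_\tau<\infty .
\]
Then \eqref{NL} has a solution $(v,\tau')$ with $\tau'\le\tau$, $\tn{v-\bar u}_{\tau'}\le1$ and
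\[
\PP[\tau'<\tau]+\E\tn{v-\bar u}^p_{\tau'}\le C_{R,\theta}\,\E\wn{\Phi}^p_\tau .
\]
\end{lemma}

\begin{proof}
We work in the Banach space of continuous adapted fields $z$ on $[0,\tau]\times\T^d$ with $z(0)=0$ and $\E\tn{z}_\tau^p<\infty$. For $\kappa\in(0,1)$ put
\[
\hat z=\max(-\kappa,\min(z,\kappa)),\qquad
\chi_z(t)=\min\big(1,(2-\tn{z}_t/\kappa)_+\big),\qquad
E(z)=\cL_\eps(\bar u+\hat z)-\cL_\eps(\bar u),
\]
\[
\cQ_1(z)=E(z)\nabla\bar u+\cR_\eps(\bar u+\hat z)-\cR_\eps(\bar u),\qquad
\cQ_2(z)=\chi_zE(z)\nabla z .
\]
Let $\mathcal Sz$ be the process $w$ with $w(0)=0$ that is driven by $\cL_\eps(\bar u)\nabla w+\cQ_1(z)+\cQ_2(z)+\Phi$. We have
\[
\|\cQ_1(z)-\cQ_1(z')\|_p\le C(1+\|\nabla\bar u\|_p)\|z-z'\|_\infty,\qquad
\wn{\cQ_2(z)-\cQ_2(z')}_t\le C\kappa\tn{z-z'}_t .
\]
To see the second bound, consider a time $r\le t$ at which, say, $\tn{z}_r\le\tn{z'}_r$. The difference vanishes unless $\tn{z}_r<2\kappa$, and it equals
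\[
\big(\chi_zE(z)-\chi_{z'}E(z')\big)\nabla z+\chi_{z'}E(z')\nabla(z-z').
\]
Since $\|E\|\le C\kappa$ and $|\chi_z-\chi_{z'}|\le\tn{z-z'}_t/\kappa$, its $L^p$-norm is at most $C\tn{z-z'}_t\|\nabla z\|_p+C\kappa\|\nabla(z-z')\|_p$. The weighted norm of $\nabla z$ over the times with $\tn{z}_r<2\kappa$ is at most $2\kappa$, and the bound follows.

Let $\psi(t)=\E\tn{z-z'}^p_{t\wedge\tau}$. Lemma \ref{lem:lin} 1) and \eqref{eq:split} give
\[
\E\tn{\mathcal Sz-\mathcal Sz'}^p_{t\wedge\tau}\le C(\kappa^p+N^{-1})\psi(t)+CN\int_0^t\psi(r)\,\dd r .
\]
Take $\kappa$ small, $N$ large and then $N'$ large. Then $\mathcal S$ is a contraction with constant $1/2$ for the equivalent norm $\sup_{t\le T}(e^{-N't}\E\tn{z}^p_{t\wedge\tau})^{1/p}$. Its fixed point satisfies $\E\tn{z}_\tau^p\le C\,\E\tn{\mathcal S0}_\tau^p\le C\,\E\wn{\Phi}_\tau^p$.

Let $\tau'=\inf\{t:\tn{z}_t\ge\kappa\}\wedge\tau$. On $[0,\tau']$ the truncations are inactive, so $v=\bar u+z$ is driven by $\cN_\eps(v)$. Markov's inequality bounds $\PP[\tau'<\tau]$.
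\end{proof}

\subsection{Local SPDE: Global existence}

\begin{proof}[Proof of Theorem \ref{thm:main} 1)]
Multiply each $g_\iota(r,x)$ by a fixed function in $C_c^\infty(\R)$ that equals $1$ near $[r_-,r_+]$. It suffices to prove the assertion for these coefficients, since a solution with values in $[r_-,r_+]$ also solves the original equation.

For $\eps=0$ we have $\cL_0(v)\xi=(a\xi,\tilde b\cdot\xi)$, where $\tilde b_\iota=g_\iota(v)+vg'_\iota(v)$ and $a=\nu I+\frac12\sum_\iota\tilde b_\iota\otimes\tilde b_\iota$. After the cut-off, $a$, $\tilde b$ and $\cR_0(v)$ are bounded Lipschitz functions of $(v(x),x)$. In particular, \eqref{eq:parab} holds with $\lambda=\nu$ and a constant $\Lambda$ independent of $v$.

\emph{Approximation.} Let $u_n(0)=u_0$, and let $u_n$ be driven by
\[
\cL_0(v_n)\nabla u_n+\cR_0(v_n),\qquad v_n(t)=u_n\big((t-1/n)_+\big).
\]
On each successive interval of length $1/n$ this is a coercive linear equation, so $u_n$ exists for all time \cite[Theorem 4.2.4]{LR}. Theorem \ref{thm:DGNM} gives $\E\|u_n\|_{C^{2\theta}([0,T]\times\T^d)}\le C$, with $\theta>0$ and $C$ independent of $n$.

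Fix $\delta>0$. Stop when $\|u_n\|_{C^\theta([0,t]\times\T^d)}$ reaches a large constant. Up to that time, Lemma \ref{lem:lin} 1) with exponent $2p$ bounds the $2p$-th moment of $\wn{\nabla u_n}_{t,2p}$. Stopping once more, we find $R$ independent of $n$ and stopping times $\tau_n\le T$ with
\[
\PP[\tau_n<T]\le\delta,\qquad\|u_n\|_{C^\theta([0,\tau_n]\times\T^d)}+\wn{\nabla u_n}_{\tau_n,2p}\le R .
\]
On $[0,\tau_n]$ we have $|u_n-v_n|\le Rn^{-\theta}$. Hence $u_n$ is driven by $\cN_0(u_n)-\Phi_n$ with $\wn{\Phi_n}_{\tau_n}\le C_Rn^{-\theta}$. Lemma \ref{lem:correct} gives $\PP[\sigma_0<T]\le\delta+C_Rn^{-\theta p}$. Let $n\to\infty$ and then $\delta\to0$. As $T$ is arbitrary, $\sigma_0=\infty$. Theorem \ref{thm:DGNM}, applied to $u$ itself, gives the moment bound.

\emph{Range.} Since $\cR_0(r_+)=0$, the function $w=u-r_+$ satisfies $|\cR_0(u)|\le C|w|$ pointwise. Define $G$ by $G(0)=G'(0)=0$ and $G''(\zeta)=\min(\max(\zeta,0),1)$. Then $\zeta^2G''(\zeta)\le6G(\zeta)$. It\^o's formula and Young's inequality give
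\[
\E\int G(w_t)\le C\,\E\int_0^t\!\!\int G''(w)|\cR_0(u)|^2\le C\int_0^t\E\int G(w).
\]
By Gronwall's lemma $G(w)=0$, that is, $u\le r_+$. The lower bound is proved in the same way.
\end{proof}

\section{Global convergence with a rate}\label{sec:6}

We show that $u$ is an approximate solution of \eqref{NL} and apply Lemma \ref{lem:correct}. Let $\gamma$ and $\delta$ be as in Theorem \ref{thm:main} 2), and choose $s\in(0,1)$ with $s+\gamma<\alpha$. By Theorem \ref{thm:main} 1) and \eqref{eq:grad}, there are constants $\theta,R$ and a stopping time $\tau\le T$ such that $u$ has paths in $C([0,T];C^\theta)$ and
\begin{equation}\label{eq:tau}
\PP[\tau<T]\le\delta/3,\qquad\sup_{t\le\tau}\|u(t)\|_{C^\theta}+\wn{\nabla u}_{\tau,4p}\le R .
\end{equation}
Write $\delta_yv=v(\cdot+y)-v$ and $\delta^2_yv=\delta_yv+\delta_{-y}v$. Since $\eta$ is even and has mass one,
\begin{equation}\label{eq:second}
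Kv-v=\frac12\int\eta(y)\,\delta^2_{\eps y}v\,\dd y .
\end{equation}

\begin{lemma}\label{lem:differences}
For all $y\in\R^d$,
\[
\E\tn{\delta_y^2u}_\tau^p+\E\wn{\delta_y^2\cN_0(u)}_\tau^p\le C\min(1,|y|)^{\gamma p}.
\]
\end{lemma}

\begin{proof}
For $|y|\ge1$ this follows from \eqref{eq:tau}, so let $|y|\le1$. Since $\gamma\le2$ and $s+\gamma<\alpha$, the standard bounds for differences in H\"older spaces give
\[
\|\delta_yu_0\|_{C^s}\le C|y|^{\gamma/2},\qquad\|\delta_y^2u_0\|_{C^s}\le C|y|^\gamma .
\]
The coefficients in \eqref{eq:struct} for $\eps=0$ are $C^2$ functions of $(u(x),x)$.

\emph{First differences.} The process $\delta_yu$ is driven by $\delta_y\cN_0(u)=\cL_0(u)\nabla\delta_yu+\Phi_1$, where
\[
|\Phi_1|\le C(|\delta_yu|+|y|)\big(1+|\nabla u(\cdot+y)|\big).
\]
By \eqref{eq:tau}, Lemma \ref{lem:lin} 2) applies with exponent $2p$ and gives
\begin{equation}\label{eq:first}
\E\tn{\delta_yu}^{2p}_{\tau,2p}\le C|y|^{\gamma p}.
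\end{equation}

\emph{Second differences.} Let $\Theta(t)=|y|+\sum_\pm\|\delta_{\pm y}u(t)\|_\infty$. If $\ell$ is a $C^2$ function of $(u(x),x)$, Taylor's formula gives $|\delta_{\pm y}\ell|\le C\Theta$ and $|\delta_y^2\ell|\le C(|\delta_y^2u|+\Theta^2)$. Also,
\[
\delta_y^2(\ell\xi)=\ell\,\delta_y^2\xi+(\delta_y^2\ell)\,\xi+\sum_\pm\delta_{\pm y}\ell\;\delta_{\pm y}\xi .
\]
Hence $\delta_y^2u$ is driven by $\delta_y^2\cN_0(u)=\cL_0(u)\nabla\delta_y^2u+\Phi_2$, where
\[
\|\Phi_2\|_p\le C(1+\|\nabla u\|_p)\|\delta_y^2u\|_\infty+e,\qquad
e=C\Theta^2(1+\|\nabla u\|_p)+C\Theta\sum_\pm\|\nabla\delta_{\pm y}u\|_p .
\]
By \eqref{eq:tau}, \eqref{eq:first} and the Cauchy--Schwarz inequality, $\E\int_0^\tau(t^\mu e)^p\dd t\le C|y|^{\gamma p}$. Lemma \ref{lem:lin} 2) bounds $\delta_y^2u$, and the formula for $\delta_y^2\cN_0(u)$ then bounds the second term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} 2)]
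The process $u$ is driven by $\cN_\eps(u)-\Phi$ with $\Phi=\cN_\eps(u)-\cN_0(u)$. From the definitions of $D_\eps$ and $P_\eps$,
\[
\|\Phi\|_p\le C\|Ku-u\|_\infty(1+\|\nabla u\|_p)+C\|\nabla(Ku-u)\|_p+C\|KD_0(u)-D_0(u)\|_p .
\]
By \eqref{eq:tau}, \eqref{eq:second}, Lemma \ref{lem:differences} and Minkowski's inequality, $\E\wn{\Phi}_\tau^p\le C\rho_\gamma(\eps)^p$. Lemmas \ref{lem:unique} and \ref{lem:correct} provide a stopping time $\tau'\le\tau\wedge\sigma_\eps$ with
\begin{equation}\label{eq:final}
\PP[\tau'<\tau]+\E\tn{u^\eps-u}^p_{\tau'}+\E\wn{\cN_\eps(u^\eps)-\cN_0(u)}^p_{\tau'}\le C\rho_\gamma(\eps)^p,
\end{equation}
where the last term is bounded using \eqref{eq:diff}. Choose $\eps_0$ so that $\PP[\tau'<\tau]\le\delta/3$ for $\eps\le\eps_0$. Then \eqref{eq:tau}, \eqref{eq:L2H1} and Markov's inequality prove the assertion with $\sigma_\eps\ge T$ in place of $\sigma_\eps>T$. Applying this with $T+1$ completes the proof.
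\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We use three results of \cite{GG}. They are stated there for $\nu=1$, and a linear change of time gives every $\nu>0$.
\begin{enumerate}[(a)]
\item Equation \eqref{L} has a unique maximal solution $(u,\sigma)$ with continuous paths in $H^k$. For $\theta\in(0,1)$, the event $\{\sigma\le T,\ \sup_{t<\sigma}\|u(t)\|_{C^\theta}<\infty\}$ is null \cite[Lemma 4.4, Remark 4.5]{GG}.
\item For $\eps\in(0,1)$, equation \eqref{NL} has a global solution with continuous paths in $H^k$ \cite[Lemma 4.7]{GG}.
\item For each time $\tilde\sigma_m$ of a localizing sequence $\tilde\sigma_m\uparrow\sigma$, we have $\sup_{t\le\tilde\sigma_m\wedge T}\|u^\eps(t)-u(t)\|_{H^k}\to0$ in probability \cite[Theorem 2.3]{GG}.
\end{enumerate}
Condition on $\{\|u_0\|_{H^{k+1}}\le N\}\in\F_0$. Since $H^{k+1}\subset C^{9/4}$, Assumption \ref{ass} then holds with $\alpha=9/4$. Since $H^k\subset C^1$, the solutions in (a) and (b) agree with ours by Lemma \ref{lem:unique}. Theorem \ref{thm:main} 1) and (a) give $\sigma=\infty$, and Theorem \ref{thm:main} 2) with $\gamma=2$ gives the rate. Let $N\to\infty$. Finally, $\PP[\tilde\sigma_m<T]\to0$, so (c) gives convergence in $C([0,T];H^k)$.
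\end{proof}

\section{Optimality: Counterexamples to faster convergence}\label{sec:7}

We show that Theorem \ref{thm:main} 2) fails for $\gamma>2$ and for $\gamma>\alpha$. In this section $\eta$ and $g$ are as in Corollary \ref{cor:main}, and $T>0$ is arbitrary.

\textbf{Proof strategy:} For smooth data, the martingale part of $u^\eps-u$ contains a term of order $\eps^2$, which the drift cannot cancel. For rough data, a wave of length $\eps$ is transported at different speeds by the two equations.

\begin{proposition}\label{prop:two}
Let $0\le u_0\in C^\infty(\T^d)$ be deterministic, and set $\Sigma=\frac12\int\eta(y)\,y\otimes y\,\dd y$. Suppose that $\Div\big(u_0g'_\iota(u_0)\,(\Sigma:\nabla^2u_0)\big)$ does not vanish identically for some $\iota$. Then there is $c>0$ with
\[
\liminf_{\eps\to0}\PP\big[\|u^\eps-u\|_{C([0,T]\times\T^d)}\ge c\eps^2\big]>0 .
\]
\end{proposition}

The hypothesis holds, for example, for $d=1$, $g_1(r)=r$ and $u_0=2+\cos x$.

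\begin{proof}
Otherwise $\eps^{-2}(u^\eps-u)\to0$ uniformly, in probability, along a sequence $\eps\to0$. For $\varphi\in C^\infty(\T^d)$ write
\[
\eps^{-2}\langle u^\eps(t)-u(t),\varphi\rangle=A_\eps(t)+\sumi\int_0^tH^\iota_\eps\,\dd W^\iota,\qquad
H^\iota_\eps=\eps^{-2}\big\langle u^\eps g_\iota(Ku^\eps)-ug_\iota(u),\nabla\varphi\big\rangle,
\]
where $A_\eps(t)=-\eps^{-2}\int_0^t\langle P_\eps(u^\eps)-P_0(u),\nabla\varphi\rangle\,\dd r$. By \eqref{eq:tau} and \eqref{eq:final} with $\gamma=2$, the total variations of the $A_\eps$ on $[0,T]$ are tight.

By Corollary \ref{cor:main}, $u\in C([0,T];H^2)$. Hence $\eps^{-2}(Ku-u)\to\Sigma:\nabla^2u$ in $C([0,T];L^2)$. It follows that $H_\eps$ converges in $C([0,T];\ell^2)$, in probability, to the process
\[
H^\iota=\big\langle ug'_\iota(u)\,(\Sigma:\nabla^2u),\nabla\varphi\big\rangle .
\]
So $\sum_\iota\int H^\iota\dd W^\iota$ is the uniform limit in probability of $-A_\eps$. By lower semicontinuity, it has finite variation. A continuous local martingale of finite variation is constant, so $H\equiv0$. But by hypothesis $H(0)\ne0$ for some $\varphi$.
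\end{proof}

\begin{proposition}\label{prop:alpha}
Let $d=1$, $g_1(r)=r$, $g_\iota=0$ for $\iota\ge2$, and $\alpha>0$. The data $u_{0,n}=1+n^{-\alpha}\cos(nx)$, $n\ge2$, satisfy Assumption \ref{ass} with constants independent of $n$. Let $u_n^\eps$ and $u_n$ be the corresponding solutions of \eqref{NL} and \eqref{L}. Then
\[
\lim_{c\downarrow0}\liminf_{n\to\infty}\PP\big[\|u_n^{1/n}-u_n\|_{C([0,T]\times\T)}\ge cn^{-\alpha}\big]=1 .
\]
\end{proposition}

\begin{proof}
Let $\eps\in\{0,1/n\}$. On the frequencies $\pm n$, the operator $K_\eps$ is multiplication by $\kappa$, where $\kappa=1$ if $\eps=0$, and $\kappa=\kappa_*:=\int\eta(y)\cos y\,\dd y<1$ if $\eps=1/n$. The process
\[
\bar u_\kappa(t,x)=1+n^{-\alpha}e^{-\nu n^2t}\cos\big(n(x-(1+\kappa)W^1_t)\big)
\]
is driven by $\cL_\eps(1)\partial_x\bar u_\kappa=\cN_\eps(\bar u_\kappa)-\Phi$, where $\Phi=(\cL_\eps(\bar u_\kappa)-\cL_\eps(1))\partial_x\bar u_\kappa$. For $0<s<\min(\alpha,1)$ we have $\|\bar u_\kappa\|_{C^s}\le C$ and $t^\mu|\partial_x\bar u_\kappa|\le Cn^{s-\alpha}$. Hence $\wn{\Phi}_T\le Cn^{s-2\alpha}=o(n^{-\alpha})$.

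By Lemma \ref{lem:correct}, both $n^\alpha(u_n-\bar u_1)$ and $n^\alpha(u_n^{1/n}-\bar u_{\kappa_*})$ tend to $0$ uniformly, in probability. On the other hand,
\[
n^\alpha\big\|\bar u_1(n^{-2})-\bar u_{\kappa_*}(n^{-2})\big\|_\infty=2e^{-\nu}\Big|\sin\Big(\frac{1-\kappa_*}2\,nW^1_{n^{-2}}\Big)\Big| .
\]
This variable is almost surely positive, and its law does not depend on $n$.
\end{proof}

\section*{AI disclosure statement}
This paper, including its proofs, was written by an AI system.

\end{document}
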